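\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[a4paper, margin=1.39in]{geometry}

\title{Finitary isomorphisms and free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bad}{\mathrm{Bad}}

\begin{document}

\maketitle

\begin{abstract}
Bernoulli shifts with finite bases of equal entropy are finitarily isomorphic over every countably infinite group.
Over the integers, Schmidt showed that the coding length can have finite expectation in both directions only if the two probability vectors agree up to a permutation.
We consider the problem of extending this theorem to other groups, measuring a code by its volume, the number of input letters read to produce one output letter.
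We prove that Schmidt's theorem fails over every countable group that contains a non-abelian free group.
In contrast, it holds over amenable groups.
Moreover, finitely many higher moments of the volume restore it over every countable group, up to uniform factors that are not needed when the group is sofic.
\end{abstract}

\section{Introduction}\label{sec:introduction}

The isomorphism theory of Bernoulli shifts asks when one i.i.d.\ process can be recoded as another, equivariantly and without loss.
Its quantitative part asks how much of the input such a code has to inspect.

Let $G$ be a countable group with identity $e$, and let $p$ and $q$ be probability vectors on finite alphabets $A$ and $B$.
An \emph{isomorphism} $\phi\colon (A^G,p^G) \to (B^G,q^G)$ is an almost everywhere defined, invertible, measure-preserving map that commutes with the shift action of $G$.
It is \emph{finitary} if an algorithm computes $\phi(x)_e$ almost surely by reading finitely many letters of $x$, choosing each site according to the letters seen so far.
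We call the number of sites read the \emph{coding volume}; a moment condition on the volume means that some such algorithm satisfies it.
This notion needs no metric on $G$.
Over $\Z^d$, the term usually refers to the size of the smallest ball around $e$ that determines $\phi(x)_e$, whose radius is the \emph{coding radius}.
As an algorithm may read larger and larger balls, a moment bound in that sense implies the same bound in ours.

Keane and Smorodinsky \cite{keane_smorodinsky} proved that over $\Z$ a finitary isomorphism exists whenever $p$ and $q$ have the same entropy, and Seward \cite{seward} extended this to all countably infinite groups.
Efficient codes are much rarer.
Following the work of Parry \cite{parry} and Krieger \cite{krieger}, Schmidt \cite{schmidt} proved that if $G = \Z$ and both $\phi$ and $\phi^{-1}$ have finite expected coding radius, then $p$ is a permutation of $q$.
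Harvey and Peres \cite{harvey_peres} showed that no moment of order below $1$ suffices for this conclusion.
Gabor \cite{gabor} obtained the conclusion over $\Z^d$ when the radius has exponential tails, even for factor maps between shifts of equal entropy.
He left open whether Schmidt's theorem itself extends to $\Z^d$, with the $d$-th moment of the radius in place of the first.

In this paper, we pose the problem for a general countable group.
We say that $G$ \emph{satisfies Schmidt's theorem} if $p$ is a permutation of $q$ whenever there is an isomorphism such that both $\phi$ and $\phi^{-1}$ have finite expected coding volume.
We show that the answer depends on the group.

\begin{theorem}\label{thm:main}
    There are probability vectors $p$ and $q$, not permutations of each other, with the following property.
    For every countable group $G$ containing a non-abelian free group, there is an isomorphism $\phi\colon (A^G,p^G) \to (B^G,q^G)$ such that both $\phi$ and $\phi^{-1}$ are finitary with finite expected coding volume.
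\end{theorem}

Like the codes of Meshalkin \cite{meshalkin} and of Harvey and Peres \cite{harvey_peres}, ours matches longer and longer words of equal probability.
The new part is the way in which the words are assembled.
In a free group, this can be done without collisions, and so that a typical site quickly learns that its letter is not needed.

In Section~\ref{sec:rigidity} we give two results that limit possible extensions of Theorem~\ref{thm:main}.
First, every amenable group, in particular $\Z^d$, satisfies Schmidt's theorem.
By the Tits alternative \cite{tits}, a finitely generated linear group therefore satisfies Schmidt's theorem if and only if it is amenable.
Second, over every countable group, a sufficiently high moment of the volume of $\phi$ alone forces $p$ and $q$ to agree up to uniform factors.

\section{Notation and tools}\label{sec:notation}

Probability vectors have positive entries.
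The probability of a word is the product of the probabilities of its letters.
We write $H(p) = -\sum_a p(a)\log p(a)$ and $\beta_p(t) = \sum_a p(a)^t$.
By Newton's identities, the power sums $\beta_p(0), \beta_p(1), \beta_p(2), \dots$ determine $p$ up to a permutation.

Elements of $G$ are called \emph{sites}, and $G$ acts by $(gx)_h = x_{g^{-1}h}$.
All algorithms are deterministic and stop almost surely.
The \emph{cost} of an algorithm is the number of letters it reads, possibly counted with repetitions.
If it reads the set $Q(x)$, its translate to $g$ reads $Q_g(x) = gQ(g^{-1}x)$.
We use the mass transport principle: if $F(g,h,x) \geq 0$ is invariant under the diagonal action, then $\E\sum_g F(e,g,x) = \E\sum_g F(g,e,x)$.

We recall that a non-abelian free group contains a free group of countably infinite rank, and that every free group has a left-invariant linear order.

For the binomial probabilities $\lambda_n = 2^{-V}\binom{V}{n}$, $0 \leq n \leq V$, we use the estimates
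\begin{equation}\label{eq:binomial}
    \sum_{|n - V/2| > s} \lambda_n \leq 2\exp(-2s^2/V)
    \qquad\text{and}\qquad
    \lambda_n \geq \frac{2^{-4(n-V/2)^2/V}}{V+1}.
\end{equation}
The first is Hoeffding's inequality.
The second follows from $\binom{V}{n} \geq 2^{Vh(n/V)}/(V+1)$ and $h(s) \geq 4s(1-s)$, where $h$ is the binary entropy function.

\section{Recoding over free groups}\label{sec:recoding}

Set $N = 2200$, let $v$ be a large integer, and for $j \geq 0$ put
\[
    V_j = 2^{v4^j}, \qquad \eps_j = V_j^{-N}, \qquad m_j = V_j^3 .
\]
Thus $V_{j+1} = V_j^4$.
Constants hidden in the $O$-notation never depend on $j$.
Let $C$ be a three-letter alphabet with the probability vector $r = (1/2, 1/4, 1/4)$.
A \emph{conversion scheme} between probability vectors $p_0$ on $A_0$ and $q_0$ on $B_0$ consists of
\begin{itemize}
    \item sets $U_0 \subseteq A_0$ and $W_0 \subseteq B_0$ of probability at most $\eps_0$, and a probability-preserving bijection $\pi_0\colon A_0 \setminus U_0 \to B_0 \setminus W_0$,
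    \item for each $j \geq 1$, a set $\Bad_j \subseteq C^{V_j}$ of probability at most $\eps_j$, sets $U_j \subseteq U_{j-1} \times \Bad_j$ and $W_j \subseteq W_{j-1} \times \Bad_j$, and a probability-preserving bijection
    \[
        \pi_j\colon (U_{j-1} \times C^{V_j}) \setminus U_j \to (W_{j-1} \times C^{V_j}) \setminus W_j .
    \]
\end{itemize}
Note that $U_j$ and $W_j$ have the same probability.
The scheme converts a letter of $A_0$ to a letter of $B_0$ with the help of auxiliary words.
An auxiliary word outside $\Bad_j$ finishes the conversion regardless of what happened before.

By Lemma~\ref{lem:scheme} below, for large $v$ there is a conversion scheme in which $p_0$ is not a permutation of $q_0$.
Fix it for the rest of this section and set
\[
    A = A_0 \sqcup C, \quad p = (p_0/2,\, r/2), \qquad B = B_0 \sqcup C, \quad q = (q_0/2,\, r/2).
\]
Then $p$ is not a permutation of $q$.
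For a configuration $x$, let $\sigma(g) = 1$ if $x_g \in C$ and $\sigma(g) = 0$ otherwise.
These are independent fair bits, and our isomorphism will preserve them.

The proof of Theorem~\ref{thm:main} has three parts.
We begin with a sparse random subset of $\Z$ that can be listed while skipping most sites.
Next, we use such sets to locate the auxiliary words and to arrange them in forests.
In the last part, we run the conversion scheme along these forests.

\subsection{Sparse orbits}\label{ssec:orbits}

The following lemma combines random jumps in the manner of Pollard \cite{pollard} with coupling from the past \cite{propp_wilson}.

\begin{lemma}\label{lem:spine}
    Let $m \geq 2$, let $(\omega_n)_{n \in \Z}$ be independent fair bits, and put $J(n) = n + m + \omega_n$.
    Almost surely, $J$ has a unique bi-infinite orbit $S$, and $1/(m+1) \leq \Pr[0 \in S] \leq 1/m$.
    For each finite interval $I$, the set $S \cap I$ can be found by reading at most $|I|/m + Z$ bits, where $\E Z = O(m^4)$.
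\end{lemma}
\begin{proof}
    Let $s < s' \leq s + m$ and put $s_n = J^n(s)$ and $s'_n = J^n(s')$.
    As $J$ is non-decreasing, $s_n \leq s'_n \leq s_{n+1}$, so $d_n = s'_n - s_n$ stays in $[0, m+1]$.
    Let $\tau$ be the first $n$ for which $s_0, s'_0, \dots, s_n, s'_n$ are not all distinct.
    Before this time, each increment of $d_n$ is the difference of two fresh bits.
    Hence $d_n^2 - n/2$, stopped at $\tau$, is a martingale, and $\E\tau \leq 2(m+1)^2$.

    Put $\ell = 4(m+1)^4$.
    Call $s$ \emph{merging} if the orbits of $s+1, \dots, s+m$ all meet the orbit of $s$ at points smaller than $s + \ell$.
    This depends only on the bits in $[s, s+\ell)$.
    By Markov's inequality, with probability at least $1/2$ all the $m$ times $\tau$ are at most $4m(m+1)^2$, and then $s$ is merging.
    Every orbit that starts to the left of $s$ visits $\{s, \dots, s+m\}$.
    So if $s$ is merging, all these orbits coincide from $s + \ell$ on.
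    There are merging points arbitrarily far to the left, which gives the existence and uniqueness of $S$.
    The set $S$ is stationary with gaps $m$ and $m+1$, which gives the bounds on its density.

    If $I$ starts at $i$, test the points $i - \ell, i - 2\ell, \dots$ until one is merging.
    The tests are independent, so we read at most $2\ell$ bits on average.
    We then know the first point of $S$ in $[i, \infty)$, and we follow its orbit through $I$ at the price of one bit per point.
\end{proof}

\subsection{Anchors and buffers}\label{ssec:anchors}

Choose elements $t$ and $a_j, b_j, c_j$, $j \geq 1$, that freely generate a subgroup of $G$.
Let $\Gamma$ be generated by all of them except $t$.
Each left coset of $\Gamma$ carries a copy of the Cayley tree of $\Gamma$ and a linear order, both invariant under $G$.

The \emph{label} of a site $g$ is the sequence $(\sigma(gt^i))_{i \geq 0}$.
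Within one coset of $\Gamma$, the letters and labels of different sites are independent, as the sites $gt^i$ are distinct.
The \emph{rank} $\rho(g) \geq 1$ is the position of the first zero in $\sigma(g), \sigma(gt^2), \sigma(gt^4), \dots$.
It equals $i$ with probability $2^{-i}$, and finding it has expected cost $2$.
We distribute the odd-indexed bits of the label among the generators of $\Gamma$, one to each.

For $s \in \{a_j, b_j, c_j\}$, an \emph{$s$-line} is a coset $g\langle s \rangle$, oriented by $s$.
Its \emph{spine} is the set given by Lemma~\ref{lem:spine} for $m = m_j$ and the $s$-bits of its sites.
As an exception, the spine of an $a_1$-line or a $b_1$-line is the whole line.

For $j \geq 1$, a site $g$ is a \emph{$j$-cell} if $2^{-\rho(g)} = V_j^{-98}$, and a \emph{$j$-candidate} if $2^{-\rho(g)} = V_j^{-101}$.
All these ranks are distinct and larger than $1$, so cells carry letters from $C$.
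A \emph{$0$-anchor} is a site with $\sigma(g) = 0$.
For $j \geq 1$, a \emph{$j$-anchor} is a $j$-candidate $u$ such that
\begin{itemize}
    \item $u$ lies on the spines of its five lines in the directions $a_j$, $b_j$, $c_j$, $a_{j+1}$, $b_{j+1}$,
    \item the $V_j^{100}$ points just before $u$ on the spine of its $c_j$-line include at least $V_j$ $j$-cells and no $j$-candidate.
\end{itemize}
The last $V_j$ of these cells form the \emph{buffer} of $u$.
Distinct anchors have disjoint buffers, since $u$ is the first $j$-candidate on the spine after any cell of its buffer.
Everything so far is determined by $\sigma$.

A $0$-anchor is \emph{bad} if its letter lies in $U_0$.
A $j$-anchor with $j \geq 1$ is \emph{bad} if the word on its buffer lies in $\Bad_j$.
Given $\sigma$, a $j$-anchor is bad with probability at most $\eps_j$.

Let $L$ be an $a_j$-line or a $b_j$-line.
For a point $g$ of its spine, being a $j$-anchor or a $(j-1)$-anchor, and being bad, depend only on the branch of the Cayley tree that hangs off $L$ at $g$.
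Given the bits that define the spine of $L$, these outcomes are therefore i.i.d.\ along the spine.
Let $\theta_j$ be the probability of the outcome ``$j$-anchor''.
For large $v$, the second condition in the definition has conditional probability at least $1/2$, so
\begin{equation}\label{eq:theta}
    V_j^{-132} \leq \tfrac12 V_j^{-101} (2m_j)^{-2} (2m_{j+1})^{-2} \leq \theta_j \leq V_j^{-101} .
\end{equation}
In particular, $\theta_j$ decreases with $j$.
Moreover,
\begin{equation}\label{eq:density}
    \Pr[e \text{ is a $j$-anchor}] \leq \theta_j / m_j \qquad \text{for } j \geq 2 .
\end{equation}

Each $(j-1)$-anchor $w$ has two \emph{parents}: the last $j$-anchor before $w$ on its $a_j$-line, and the last one on its $b_j$-line.
They exist almost surely and are distinct.
We call $w$ their \emph{child}.
Let $T_j$ be the multigraph on the $j$-anchors in which each $(j-1)$-anchor is an edge joining its two parents.

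\begin{lemma}\label{lem:forest}
    The multigraph $T_j$ is a forest.
\end{lemma}
\begin{proof}
    For a $j$-anchor $u$, let $P_u$ be the union of the two paths from $u$ to the next $j$-anchors on its $a_j$-line and its $b_j$-line.
    These are edge-disjoint subtrees of the Cayley tree, and $P_u$ contains all children of $u$.
    Suppose that $T_j$ has a cycle, possibly of length two.
    At each of its vertices $u$, the two incident edges are distinct sites of $P_u$, and we join them by a path in $P_u$.
    Together, these paths form a non-trivial closed walk without repeated edges in a tree, a contradiction.
\end{proof}

For $j \geq 1$, the \emph{star} of a $j$-anchor consists of this anchor, its \emph{head}, and of its children; the star has \emph{level} $j$.
An anchor belongs to at most three stars: its own and those of its parents.
Two stars are \emph{linked} if they share a bad anchor.
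A \emph{cluster} is a connected component of this relation.

\begin{lemma}\label{lem:cluster}
    Almost surely, all clusters are finite.
    Let $j \geq 1$ and condition on $e$ being a $j$-anchor.
    Once its buffer is known, the cluster of its star, with the letters and buffers of all its anchors, can be found at expected cost $O(1/\theta_j)$.
    Likewise, the cluster containing a bad $0$-anchor can be found at finite expected cost.
\end{lemma}
\begin{proof}
    \emph{Tests.}
    Let $g$ be known to lie on the spine of an $a_j$-line or a $b_j$-line, and let $i \in \{j-1, j\}$.
    To test whether $g$ is an $i$-anchor, we read its rank, which settles the case $i = 0$.
    If $g$ is an $i$-candidate, we examine its other four lines by Lemma~\ref{lem:spine}.
    On the $c_i$-line, we list the spine up to distance $(m_i+1)V_i^{100}$ before $g$ and read the ranks of its points.
    This also reveals the word on the buffer, if there is one.
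    As $m_{i+1}^4 = V_i^{48}$, the expected cost of the test is $2 + V_i^{-101} \cdot O(V_i^{100}) = O(1)$.

    \emph{Scans.}
    A scan starts at a spine point $g$ of an $a_j$-line or a $b_j$-line.
    It moves in a given direction and tests all spine points until it reaches a $j$-anchor.
    By Wald's identity, the tests have expected total cost $O(1/\theta_j)$, and the expected number of bad $(j-1)$-anchors found is at most $\eps_{j-1}/\theta_j$.
    For $j \geq 2$ we also have to find the spine, which we do in consecutive blocks of length $m^6$, where $m = m_j$.
    Conditioning on $g$ being on the spine increases expectations by a factor of at most $m+1$, so each block has expected cost $O(m^5)$.
    A block contains at least $m^5/2$ spine points.
    Hence, given the bits of the line, the $n$-th block is needed with probability at most $(1-\theta_j)^{(n-1)m^5/2}$.
    Since $\theta_j m^5 \leq 1$, the whole scan has expected cost $O(1/\theta_j)$.

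    \emph{Stars.}
    Two scans reveal a star from its head.
    Three scans reveal it from a child: one in each direction along the line joining the child to the head, and one along the other line of the star.
    So a star of level $j$ has expected cost at most $c/\theta_j$, where $c$ is a constant.
    The expected number of its bad anchors, other than the one through which we came from the previous star, is at most $3\eps_{j-1}/\theta_j + \eps_j \leq 4\eps_{j-1}/\theta_j$.
    Each of them leads to at most two new stars, of level at most $j+1$, where we continue in the same way.

    \emph{Clusters.}
    The scanned lines form a connected subset of the Cayley tree.
    Thus a new line $L$ meets the earlier ones only in the site $g$ at which we enter it.
    Earlier tests may have read bits of $L$, but their outcomes depend on these bits only through the event that $g$ is on the spine of $L$.
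    They do not depend on the branches at the other sites of $L$.
    The course of the search is decided by the scanned spines and the outcomes of the tests.
    Hence the bounds above hold for each star conditionally on the search entering it.

    Let $K_j^n$ be the expected cost of $n$ generations of the search from a star of level $j$, maximized over the ways of entering it.
    Then $K_j^0 = 0$ and
    \[
        K_j^{n+1} \leq \frac{c}{\theta_j} + \frac{8\eps_{j-1}}{\theta_j} \max_{i \leq j+1} K_i^n .
    \]
    By \eqref{eq:theta} and the choice of $N$, we have $\theta_{j+1} \geq V_{j-1}^{-2112} \geq 16\eps_{j-1}$.
    Induction on $n$ gives $K_j^n \leq 2c/\theta_j$ for all $j$ and $n$.
    This proves the bound on the cost and the finiteness of the clusters.
    From a bad $0$-anchor, we start the search in its two stars of level $1$.
\end{proof}

\subsection{The isomorphism}\label{ssec:isomorphism}

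We define $\phi(x)$ in steps.
In step $0$, each $0$-anchor opens a \emph{record} that consists of its letter.
If the letter lies in $U_0$, the anchor is \emph{active}.
Otherwise the record is \emph{finished}, and we replace the letter by its image under $\pi_0$.

In step $j \geq 1$, consider the active $(j-1)$-anchors as edges of $T_j$.
All active anchors will be bad, so by Lemmas~\ref{lem:forest} and~\ref{lem:cluster} these edges form finite trees.
Root each tree at its least vertex, and let each edge hand its record to its endpoint farther from the root.
In this way, \emph{no anchor receives two records}.
An anchor that receives a record appends the word on its buffer.
If the result lies in $U_j$, the anchor is active; it is then bad because $U_j \subseteq U_{j-1} \times \Bad_j$.
Otherwise the record is finished: we apply $\pi_j$ and write the result to the sites from which the record was collected.

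As clusters are finite, every record is eventually finished.
Sites that belong to no record keep their letters.
This defines an equivariant map $\phi\colon A^G \to B^G$ almost everywhere.
The same procedure with $W_j$ and $\pi_j^{-1}$ in place of $U_j$ and $\pi_j$ defines a map $\psi\colon B^G \to A^G$.

\begin{lemma}\label{lem:isomorphism}
    The map $\phi$ is an isomorphism with inverse $\psi$.
\end{lemma}
\begin{proof}
    The \emph{history} up to step $j$ consists of $\sigma$ and of the sets of active $i$-anchors for $i \leq j$.
    We claim that, given this history, the records and the letters outside records are independent, with the following laws.
    A record finished in step $i$ has the product law conditioned on the domain of $\pi_i$.
    An unfinished record has the product law conditioned on $U_j$.
    The remaining letters have law $r$.

    This is clear for $j = 0$.
    The history up to step $j-1$ determines which anchors receive records in step $j$, and their buffers are distinct and so far unused.
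    Step $j$ only reveals, for each extended record separately, whether it lies in $U_j$.
    This proves the claim by induction.
    It also shows that the receiving anchors become active independently with probability $\Pr[U_j]/\Pr[U_{j-1}]$.
    The same holds for $\psi$, and as $\Pr[U_j] = \Pr[W_j]$, the two histories have the same law.

    Now stop after step $j$ and replace each unfinished record by an independent sample from the product law conditioned on $W_j$.
    Since the maps $\pi_i$ preserve probabilities, the claim for $\psi$ shows that the resulting configuration has law $q^G$.
    As $j \to \infty$, it converges to $\phi(x)$ at every site almost surely.
    Hence $\phi(x)$ has law $q^G$.

    The configurations $x$ and $\phi(x)$ have the same $\sigma$, and so the same anchors and buffers.
    A record finished in step $i$ is replaced by a word outside $W_i$ whose earlier stages lie in $W_0, \dots, W_{i-1}$.
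    By induction on the steps, $\psi$ applied to $\phi(x)$ finds the same active anchors and hands the records over in the same way.
    Therefore $\psi(\phi(x)) = x$, and by symmetry $\phi(\psi(y)) = y$.
\end{proof}

It remains to estimate the coding volume.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    A cluster determines the records received by the heads of all its stars.
    This follows by induction on the level: a child that is not bad is not active, and all stars of a bad child belong to the cluster.
    The cluster also determines how these records finish, since the stars of both parents of an active anchor belong to it.

    To compute $\phi(x)_e$, we first read the rank of $e$.
    If $e$ is neither a $0$-anchor nor a cell, the output is $x_e$.
    If $e$ is a $0$-anchor, we either apply $\pi_0$ or find its cluster, which has finite expected cost by Lemma~\ref{lem:cluster}.

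    Suppose that $e$ is a $j$-cell, which has probability $V_j^{-98}$.
    We check whether it lies on the spine of its $c_j$-line, at expected cost $O(m_j^4)$.
    If it does, we list this spine up to distance $(m_j+1)V_j^{100}$ on both sides of $e$ and read the ranks of its points.
    We then examine the other four lines of the first $j$-candidate after $e$, if we have found one.
    This has conditional expected cost $O(V_j^{100})$ and decides whether $e$ lies in a buffer.
    If it does not, the output is $x_e$.
    The contribution of these readings to the expected volume is
    \[
        V_j^{-98} \cdot O\big(m_j^4 + V_j^{100}/m_j\big) = O(1/V_j) .
    \]

    Finally, if $e$ lies in the buffer of a $j$-anchor, we find the cluster of its star.
    Each buffer has $V_j$ sites.
    By the mass transport principle, Lemma~\ref{lem:cluster} and \eqref{eq:density}, this contributes
    \[
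        V_j \cdot \Pr[e \text{ is a $j$-anchor}] \cdot O(1/\theta_j) = O(V_j/m_j) = O(V_j^{-2})
    \]
    for $j \geq 2$, and a finite amount for $j = 1$.
    The sum over $j$ converges, so $\phi$ has finite expected coding volume.
    The same argument applies to $\psi$.
\end{proof}

\section{A lemma about weighted words}\label{sec:words}

In this section, we construct the conversion scheme.
As in the examples of Harvey and Peres \cite{harvey_peres}, we use dyadic probabilities whose generating polynomials agree to a high order at $1$.
A word of probability $2^{-\ell}$ is said to have \emph{weight} $\ell$.
For a set $X$ of such words, let $F_X(z)$ be the polynomial whose coefficient of $z^\ell$ is the total probability of the words of weight $\ell$ in $X$.
For example, $F_{C^V}(z) = z^V((1+z)/2)^V = \sum_n \lambda_n z^{V+n}$.

\begin{lemma}\label{lem:scheme}
    For every sufficiently large $v$, there is a conversion scheme between two probability vectors that are not permutations of each other.
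\end{lemma}
\begin{proof}
    Put $k = 36N + 48$ and choose an integer $\ell_0$ with $2^{k-1-\ell_0} \leq \eps_0$.
    For $0 \leq i \leq k$, take $2^i\binom{k}{i}$ letters of weight $\ell_0 + i$.
    Those with even $i$ form $U_0$, and those with odd $i$ form $W_0$.
    Both sets have probability $2^{k-1-\ell_0}$.
    We obtain $A_0$ and $B_0$ by adding one letter that carries the remaining probability, which also defines $\pi_0$.
    The entry $2^{-\ell_0}$ occurs in $p_0$ but not in $q_0$, and
    \[
        F_{U_0}(z) - F_{W_0}(z) = (z/2)^{\ell_0}(1-z)^k .
    \]

    We continue by induction on $j$, keeping $F_{U_j} - F_{W_j}$ divisible by $(1-z)^k$.
    Write $U = U_{j-1}$, $W = W_{j-1}$ and $V = V_j$, and let $s$ be the common probability of $U$ and $W$.
    The weights in $U \cup W$ lie in an interval $I$ of
    \[
        L = k + 1 + V_1 + \dots + V_{j-1} \leq 2V^{1/4}
    \]
    integers.
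    Set $\delta = V^{-N-1}$ and $R = \sqrt{2(N+1)V\log_2 V}$.
    For large $v$, we have $2L \leq R \leq V/4$.

    There are $M_n = 2^n\binom{V}{n}$ words of weight $V + n$ in $C^V$.
    We put all of them into $\Bad_j$ if $|n - V/2| > R/2$, and $\lceil \delta M_n \rceil$ of them otherwise.
    In the latter case, $M_n \geq 2^{V/4} \geq 1/\delta$.
    So by \eqref{eq:binomial}, the probability of $\Bad_j$ is at most $2\exp(-R^2/(2V)) + 2\delta \leq 4\delta \leq \eps_j$.
    Call a pair in $U \times C^V$ or $W \times C^V$ \emph{good} if its second entry is not in $\Bad_j$.
    We need a weight-preserving partial matching that covers the good pairs on both sides.

    Fix a weight $\ell$ attained by a good pair.
    Let $\alpha$ and $\alpha'$ be the total probabilities of the pairs of weight $\ell$ in $U \times C^V$ and in $W \times C^V$, respectively.
    The number $n = \ell - V - i$ satisfies $|n - V/2| \leq R/2$ for some $i \in I$, and hence $|n - V/2| \leq R$ for all $i \in I$.
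    By \eqref{eq:binomial},
    \begin{equation}\label{eq:lower}
        \min\{\alpha, \alpha'\} \geq sV^{-8N-10} .
    \end{equation}

    Write $F_U - F_W = (1-z)^k P$.
    Division by $1-z$ replaces the coefficients by their partial sums and keeps the support within $I$.
    So the absolute values of the coefficients of $P$ sum to at most $2sL^k$.
    On the unit circle, at the point with argument $\vartheta \in [-\pi, \pi]$, we have
    \[
        |(1-z)^k F_{C^V}(z)| \leq |\vartheta|^k \exp(-V\vartheta^2/8) \leq \gamma_k V^{-k/2} ,
    \]
    where $\gamma_k$ depends only on $k$.
    The same bound then holds for each coefficient of this polynomial.
    As $\alpha - \alpha'$ is a coefficient of $P \cdot (1-z)^k F_{C^V}$ and $k/4 = 9N + 12$, for large $v$ we obtain from \eqref{eq:lower} that
    \[
        |\alpha - \alpha'| \leq 2^{k+1}\gamma_k\, s V^{-k/4} \leq \delta \min\{\alpha, \alpha'\} .
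    \]

    The set $\Bad_j$ contains at least a $\delta$-fraction of the words of each weight.
    Thus the good pairs of weight $\ell$ have probability at most $(1-\delta)\alpha$ on one side and at most $(1-\delta)\alpha'$ on the other.
    Both numbers are at most $\min\{\alpha, \alpha'\}$.
    On each side, we can therefore choose $2^\ell \min\{\alpha, \alpha'\}$ pairs of weight $\ell$, including all the good ones, and match them arbitrarily.

    Doing this for all such $\ell$ defines $\pi_j$, and the unmatched pairs form $U_j$ and $W_j$.
    The matched pairs cancel, so $F_{U_j} - F_{W_j} = (F_U - F_W)F_{C^V}$, which is again divisible by $(1-z)^k$.
\end{proof}

\section{Rigidity}\label{sec:rigidity}

The freedom to read sites adaptively is not by itself responsible for Theorem~\ref{thm:main}.
Over amenable groups, the function $\beta_p$, which is the invariant used by Schmidt \cite{schmidt}, is preserved under our notion of volume as well.

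\begin{proposition}\label{prop:amenable}
    Every countable amenable group satisfies Schmidt's theorem.
\end{proposition}

Over a general group, each further moment of the volume preserves one more cumulant of the information.
For an isomorphism $\phi$, put $\xi_g(x) = -\log p(x_g)$ and $\eta_g(x) = -\log q(\phi(x)_g)$.
Let $\mathbf{u}_n$ be the uniform probability vector with $n$ entries.

\begin{theorem}\label{thm:moments}
    Let $G$ be any countable group, let $k \geq 2$ be an integer, and suppose that the coding volume of an isomorphism $\phi\colon (A^G,p^G) \to (B^G,q^G)$ has a finite moment of order $k-1$.
    Then $\xi_e$ and $\eta_e$ have the same cumulants of orders $2, \dots, k$.

    If $p$ has at most $k/2$ distinct entries, then $p \otimes \mathbf{u}_{|B|}$ is a permutation of $q \otimes \mathbf{u}_{|A|}$.
    If, in addition, $|A| = |B|$ or $G$ is sofic, then $p$ is a permutation of $q$.
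\end{theorem}

Gabor \cite{gabor} compares the moments of the information on finite tori.
Our proof works directly on the group and needs no finite approximation.

Let $Q$ be the set read to compute $\phi(x)_e$; we may assume that $e \in Q$.
Both proofs use the following conservation law, a version of the cocycle identities in \cite{parry, krieger, schmidt}.

\begin{lemma}\label{lem:conservation}
    Suppose that $\E|Q| < \infty$.
    For almost every $x$ and every $x'$ that differs from $x$ at finitely many sites, the images differ at finitely many sites, and
    \[
        \sum_g \big(\xi_g(x) - \xi_g(x')\big) = \sum_g \big(\eta_g(x) - \eta_g(x')\big) .
    \]
\end{lemma}
\begin{proof}
    Finite modifications preserve null sets, so we may work on a set of full measure that is closed under them, on which $\phi$ is injective and computed by the algorithm.
    A given site lies in $\E|Q|$ of the sets $Q_g$ on average.
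    This gives the first claim.

    Let $\tau$ replace one given finite pattern by another on the same sites.
    Split its domain into countably many measurable sets $X$, on each of which $\phi(\tau x)$ arises from $\phi(x)$ by one fixed replacement of a finite pattern.
    If $X$ has positive measure, then $p^G(\tau X)/p^G(X) = q^G(\phi\tau X)/q^G(\phi X)$.
    The logarithms of these two ratios are the two sides of the identity.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:amenable}}

For a finite set $\Lambda \subseteq G$, let $\Lambda'(x) \supseteq \Lambda$ be the set of all $g$ for which $Q_g(x)$ meets $\Lambda$.
Along a right F{\o}lner sequence, dominated convergence gives
\[
    \E|\Lambda' \setminus \Lambda| \leq \sum_{h \in G} \Pr[h \in Q] \cdot |\Lambda h^{-1} \setminus \Lambda| = o(|\Lambda|) .
\]
The map $\phi$ sends the modifications of $x$ on $\Lambda$ injectively to modifications of $\phi(x)$ on $\Lambda'(x)$.
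By Lemma~\ref{lem:conservation}, it preserves the ratio of the new probability to the old one.
Summing the $t$-th powers of these ratios and taking logarithms, we obtain
\[
    \sum_{g \in \Lambda} \big(\log\beta_p(t) + t\xi_g\big) \leq \sum_{g \in \Lambda'} \big(\log\beta_q(t) + t\eta_g\big)
\]
for each real $t$.
We take expectations, divide by $|\Lambda|$, and pass to the limit.
This gives $\log\beta_p(t) + tH(p) \leq \log\beta_q(t) + tH(q)$.
The map $\phi^{-1}$ gives the opposite inequality.
Setting $t = 1$ shows that $H(p) = H(q)$.
Hence $\beta_p = \beta_q$, and $p$ is a permutation of $q$.
\qed

\subsection{Proof of Theorem~\ref{thm:moments}}

We start with an observation valid for any two algorithms on the same i.i.d.\ field.
Suppose that the first has read a set $D$, and that the translates of the second read the sets $S_g$.
Conditionally on the run of the first algorithm,
\begin{equation}\label{eq:meeting}
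    \E\,\big|\{g : S_g \cap D \neq \emptyset\}\big| \leq |D| \cdot \E|S_e| ,
\end{equation}
where the expectation on the right is unconditional.
Indeed, whether an algorithm ever enters a fixed set $D$ depends only on the letters outside $D$, and the conditioning does not affect these letters.

Fix $2 \leq l \leq k$ and denote the joint cumulant by $\kappa$.
For $Z^1, \dots, Z^l \in \{\xi, \eta\}$, define
\[
    M(Z^1, \dots, Z^l) = \sum_{g_2, \dots, g_l \in G} \kappa(Z^1_{g_1}, Z^2_{g_2}, \dots, Z^l_{g_l}), \qquad g_1 = e .
\]

We first show that this sum converges absolutely.
Take independent copies $x^1, \dots, x^l$ of $x$ and a primitive $l$-th root of unity $\zeta$, and put $Y_i = \sum_{n=1}^l \zeta^n Z^i_{g_i}(x^n)$.
By independence and multilinearity, all joint cumulants of fewer than $l$ of the variables $Y_i$ vanish.
This gives the formula $\E[Y_1 \cdots Y_l] = l\,\kappa(Z^1_{g_1}, \dots, Z^l_{g_l})$ of \cite{good}.

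The variable $Y_i$ is computed from the field of $l$-tuples by an algorithm that reads $S_{g_i} = \bigcup_n Q_{g_i}(x^n)$.
Split $\E[Y_1 \cdots Y_l]$ according to the values $D_1, \dots, D_l$ of these sets.
If their intersection graph is disconnected, the corresponding term is a product over its components.
The factor of a component of size $d < l$ is zero, since a cyclic shift of the copies multiplies it by $\zeta^d \neq 1$.
So it suffices to bound the expected number of tuples for which $S_e, S_{g_2}, \dots, S_{g_l}$ have a connected intersection graph.

By translation invariance, we may assume that $S_e$ is the largest of the sets, at the price of a factor $l$.
At the price of a further factor $(l-1)!$, we may assume that each set meets the union of the previous ones.
Each such union has size at most $l|S_e|$.
Applying \eqref{eq:meeting} to $g_l, \dots, g_2$ in turn, we bound the expected number by
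\[
    l! \cdot \big(l\,\E|S_e|\big)^{l-1} \cdot \E\big[|S_e|^{l-1}\big] < \infty .
\]
Thus $M$ is well defined, and by translation invariance it is symmetric in its arguments.

Next we show that $M$ does not change when its last argument $\xi$ is replaced by $\eta$.
Fix $g_1, \dots, g_{l-1}$.
The cumulant is linear in its last argument $X$ and vanishes on constants.
So it equals $\E[fX]$, where $f$ is a polynomial in the other arguments and $\E f = 0$.
The function $f$ is bounded, and it is computed by an algorithm that reads a set $D$ with $\E|D| < \infty$.
Let $x'$ arise from $x$ by resampling the letters on $D(x)$.
Then $x'$ is independent of $f(x)$, so
\[
    \E[fX] = \E\big[f(x)\big(X(x) - X(x')\big)\big] .
\]
We sum this over $X = \xi_g - \eta_g$, $g \in G$.
Only the sites $g$ for which $Q_g(x)$ meets $D(x)$ contribute, so \eqref{eq:meeting} allows us to sum under the expectation.
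The result is zero by Lemma~\ref{lem:conservation}.

Replacing the arguments one at a time, we get $M(\xi, \dots, \xi) = M(\eta, \dots, \eta)$.
Each of the families $(\xi_g)$ and $(\eta_g)$ is i.i.d., so only the term with $g_2 = \dots = g_l = e$ remains on either side.
This proves the equality of the cumulants.

Suppose now that $\xi_e - H(p)$ takes $n \leq k/2$ values, and let $P$ be the monic polynomial with exactly these roots.
The centered variables have the same moments up to order $2n$, so $\E[P(\eta_e - H(q))^2] = 0$.
Hence both are supported on the same $n$ points, and their laws coincide by polynomial interpolation.
Comparing the moment generating functions gives
\[
    \beta_p(t)\exp\big((t-1)H(p)\big) = \beta_q(t)\exp\big((t-1)H(q)\big) .
\]
For $t = 0$, this says that $H(p) - H(q) = \log(|A|/|B|)$.
Therefore $\beta_p(t)|B|^{1-t} = \beta_q(t)|A|^{1-t}$, and these are the power sums of $p \otimes \mathbf{u}_{|B|}$ and $q \otimes \mathbf{u}_{|A|}$.
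If $|A| = |B|$, then $\beta_p = \beta_q$.
If $G$ is sofic, then isomorphic Bernoulli shifts over $G$ have equal base entropies by a theorem of Bowen \cite{bowen}, and again $|A| = |B|$.
\qed

\section{Concluding remarks}\label{sec:concluding}

The contrast between Theorem~\ref{thm:main} and Proposition~\ref{prop:amenable} is visible in Lemma~\ref{lem:forest}.
A finite tree has more vertices than edges, so any finite set of unfinished records can be given distinct buffers, although the buffers of the next level are much sparser than those of the current one.
Our construction also needs lines along which it can jump.
We do not know whether Schmidt's theorem fails for the non-amenable groups that have no non-abelian free subgroup.

The sets read by our algorithm are far from being balls.
Theorem~\ref{thm:main} therefore does not decide what happens over a free group when the ball given by the coding radius, for a fixed generating set, has finite expected size.
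Proposition~\ref{prop:amenable} and Theorem~\ref{thm:moments} apply to that notion without change.

The moment required in Theorem~\ref{thm:moments} grows with the number of distinct entries of $p$, and Theorem~\ref{thm:main} shows that it cannot be replaced by the first moment.
It remains open whether one fixed moment, for instance the second, suffices for all probability vectors.

\end{document}
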